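\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\R{\mathbb R}
\def\PP{\mathrm P}
\def\EE{\mathrm E}
\def\st{\mathrm{st}}
\def\ind{\mathbf 1}
\def\eps{\varepsilon}
\def\bL{\overline L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\bp{\noindent{\it Proof. }}
\def\ep{\hfill $\Box$\medskip}

\begin{document}

\title{Particles in a rapidly varying environment:\\ Sharp mean field limits and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the model of Bordenave, McDonald and Proutiere, in which $N$ slow particles interact through their empirical measure and through a fast random environment. Under weaker assumptions than theirs, we show that chaos propagates on path space if and only if the expected number $r_N$ of simultaneous jumps of two particles tends to zero. For an aperiodic environment the convergence then holds in total variation. For a uniformly mixing environment we find the optimal rate. With $\eta_N^2=r_N+1/N$, the paths of $k$ particles are at total variation distance $O(k\eta_N)$ from independent paths for Lipschitz coefficients and finitely many particle states. The distance is $O(k^2\eta_N^2)$ for smooth coefficients on any countable state space. Both bounds are attained.

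We then study back-off algorithms in networks with full interference. For exponential back-off we prove global stability of the mean field equation, and propagation of chaos uniformly in time and in steady state, with no restriction on the initial attempt rate. Global stability extends to convex sequences of attempt rates that admit an equilibrium. We show that it can fail for sequences that are only decreasing.
\end{abstract}

\section{Introduction and motivation}

This paper has two parts. The first sharpens the mean field theorem of Bordenave, McDonald and Proutiere \cite{BMP} for particles coupled to a fast environment. The second concerns the random access protocols that motivated their work. There we remove the smallness conditions under which the decoupling hypothesis of Bianchi \cite{bianchi} had been justified.

\paragraph{Particles coupled to a fast environment}
In the model of \cite{BMP}, each of $N$ particles jumps with probability of order $1/N$ per time slot. Its jump rates depend on the empirical measure and on an environment variable that moves at every slot. Only the transition law of each variable taken alone is prescribed, so the environments may be independent, identical, or driven by the jumps of the particles. The main result of \cite{BMP}, Theorem 2.1 there, is that any fixed number of trajectories converge weakly to independent ones. It assumes that coefficients and invariant laws are uniformly Lipschitz, that two tightness conditions hold, and that simultaneous jumps are uniformly rare. It gives no rate.

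Later work has mostly treated one common environment with finitely many states. Bena\"im and Le Boudec \cite{BL} proved the mean field limit for finite particle state spaces, and Yasodharan and Sundaresan \cite{YS} obtained large deviations. The closest quantitative result is due to Allmeier and Gast \cite{AG}. For smooth finite-dimensional models in continuous time, they show that smooth functions of the empirical measure at a given time have a bias of order $1/N$, and they identify its leading term. Without an environment, the optimal total variation error for the paths of $k$ smoothly interacting diffusions is $k/N$, by Lacker \cite{lacker} and Arnese and Lacker \cite{AL}. For time-uniform rates for jump processes without an environment, see \cite{CH}.

We keep the general model of \cite{BMP} and prove two results. Theorem \ref{th:iff} gives a necessary and sufficient condition for propagation of chaos and, for aperiodic environments, upgrades weak convergence to total variation. Theorem \ref{th:rate} gives the optimal total variation rate on path space, jointly in $k$, $N$ and the frequency of simultaneous jumps. When jumps are conditionally independent, the rate is $k/\sqrt N$ for Lipschitz coefficients and finitely many states, and $k^2/N$ for smooth coefficients. The environment alone can prevent the rate $k/N$ of diffusions.

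The compactness argument follows Kurtz \cite{kurtz}, Sznitman \cite{sznitman} and Graham \cite{graham}, as in \cite{BMP}. For the rates we use two known tools: the Poisson equation of the environment, as in \cite{AG}, and differentiation of the limiting flow in its initial condition, as in \cite{MMW,CST}. The difficulty in total variation is that a test function may depend on the jump times with no regularity at all. We handle this by going back in time from each slot while keeping that slot's test function fixed (Lemma \ref{le:avg}).

\paragraph{Back-off algorithms}
Suppose that a user who has suffered $j$ successive collisions transmits with probability $p_j/N$. The usual route to independence of the users in steady state is global stability of the mean field equation. This was proved in \cite[Theorem 5.4]{BMP} for $p_j=p_02^{-j}$ with $p_0<\ln2$. Cho, Le Boudec and Jiang \cite{CLJ} proved it for finitely many stages when all $p_j\le1$. Nonincreasing rates guarantee a unique equilibrium, and their work leaves open whether they also guarantee global stability.

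We show that they do not (Theorem \ref{th:unstable}), but that convexity of the rates does (Theorem \ref{th:stable}). This covers binary exponential back-off for every $p_0>0$, with finitely or infinitely many stages. Because the smooth case of Theorem \ref{th:rate} is uniform in the initial configuration, we can deduce chaos uniformly in time and in steady state (Theorem \ref{th:uniform}).

\paragraph{Notations}
For a countable set $S$, we view the set $\cP(S)$ of probability measures as a subset of $\ell^1(S)$. The norm $\|\cdot\|$ is the $\ell^1$, or total variation, norm. By Scheff\'e's lemma it metrizes weak convergence on $\cP(S)$. We write $\langle f,\alpha\rangle=\sum_xf(x)\alpha(x)$, $\cL(X)$ for the law of $X$, $[t]$ for the integer part, and $D(\R_+,S)$ for the Skorohod space.

Exchangeable families are \emph{$R$-chaotic} if, for each $k$, the law of $k$ coordinates converges weakly to $R^{\otimes k}$. By \cite[Proposition 2.2]{sznitman}, this is equivalent to convergence in probability of the empirical measures to $R$, and the empirical measures are tight if and only if their means are.

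A bounded map $g$ from $\cP(S)$ to a Banach space is $C^{1,1}$ if there are linear maps $Dg(\alpha)$ on $\ell^1(S)$, bounded and Lipschitz in $\alpha$ for the operator norm, such that
$g(\beta)-g(\alpha)=\int_0^1Dg(\alpha+t(\beta-\alpha))(\beta-\alpha)\,dt$.

\section{The particle system and its environment}

We first describe the model and then state the results. The proofs are in Section \ref{sec:proofs}.

\subsection{Model description}

\paragraph{Particles and environment}
Let $\cX$ and $\cZ$ be countable, let $\Lambda\ge1$, and let $N>\Lambda$. A \emph{jump vector} at $x$ is an element $\ell$ of $\ell^1(\cX)$ with sum zero, nonnegative off $x$, and with $-\ell(x)\le\Lambda$. At slot $n$, particle $i\le N$ has state $X_i(n)\in\cX$ and environment $Z_i(n)\in\cZ$. We omit their dependence on $N$ and set
$$
\nu(n)=\frac1N\sum_{i=1}^N\delta_{X_i(n)},\qquad \xi_i(n)=(X_i(n),\nu(n),Z_i(n)).
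$$
These processes are adapted to a filtration $(\cF_n)$ and satisfy
\begin{align}
\PP(X_i(n+1)=\cdot\mid\cF_n)&=\delta_{X_i(n)}+\tfrac1NL^N(\xi_i(n)),\label{eq:X}\\
\PP(Z_i(n+1)=\cdot\mid\cF_n)&=K^N_{\nu(n),X_i(n)}(Z_i(n),\cdot).\label{eq:Z}
\end{align}
Here $L^N(x,\alpha,z)$ is a jump vector at $x$ and $K^N_{\alpha,x}$ is a Markov kernel on $\cZ$. The joint law of these $2N$ transitions is arbitrary. In the notation of \cite{BMP}, $L^N=\sum_sF^N_s\,(\delta_{s(x)}-\delta_x)$.

\paragraph{Simultaneous jumps}
Let $B_i(n)=\{X_i(n+1)\ne X_i(n)\}$. For a horizon $T$, define
$$
r_N(T)=\max_{i\ne j}\sum_{n<NT}\PP(B_i(n)\cap B_j(n)),\qquad \eta_N=\sqrt{r_N(T)+1/N}.
$$
If the particles jump independently given $\cF_n$, then $\eta_N$ is of order $N^{-1/2}$.

\paragraph{Assumptions}
\begin{itemize}
\item[H1.] For each $(x,z)$, the maps $L^N(x,\alpha,z)$ and $K^N_{\alpha,x}(z,\cdot)$ converge in norm, uniformly for $\alpha$ in compact sets, to limits $L(x,\alpha,z)$ and $K_{\alpha,x}(z,\cdot)$ that are continuous in $\alpha$.
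\item[H2.] Each $K_{\alpha,x}$ has exactly one invariant probability measure $\pi_{\alpha,x}$.
\item[H3.] For each integer $T\ge1$, the measures $\frac1{NT}\sum_{n<NT}\cL(X_1(n),Z_1(n))$ form a tight sequence.
\end{itemize}
The map $\alpha\mapsto\pi_{\alpha,x}$ has a closed graph, so it is Borel. Put
$$
\bL(x,\alpha)=\sum_z\pi_{\alpha,x}(z)L(x,\alpha,z),\qquad \Psi(\alpha)=\sum_x\alpha(x)\bL(x,\alpha).
$$
The mean field equation started from $Q_0\in\cP(\cX)$ is
\begin{equation}\label{eq:ode}
Q(t)=Q_0+\int_0^t\Psi(Q(u))\,du.
\end{equation}
\begin{itemize}
\item[H4.] Equation (\ref{eq:ode}) has at most one solution in $\cP(\cX)$.
\end{itemize}

\subsection{Main results}

Let $q_i^N(t)=X_i([Nt])$. Given a solution of (\ref{eq:ode}), let $Q$ be the law on $D(\R_+,\cX)$ of the Markov process with initial law $Q_0$ and jump rates $\bL(\cdot,Q(t))$. Let $Y_1,\dots,Y_N$ be independent processes with these rates, where $Y_i(0)$ has the law of $X_i(0)$. We measure chaos by
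$$
d_{N,k}(T)=\Big\|\cL\big((X_i(n))_{i\le k,\,n\le NT}\big)-\cL\big((Y_i(n/N))_{i\le k,\,n\le NT}\big)\Big\|.
$$

\subsubsection{A criterion for propagation of chaos}

\begin{theorem}\label{th:iff}
Assume H1--H4. Assume also that the processes $(X_i,Z_i)$ are exchangeable and that $\nu(0)\to Q_0$ in probability. The following are equivalent:
\begin{itemize}
\item[(a)] $r_N(T)\to0$ for every $T$;
\item[(b)] the trajectories $(q_i^N)$ are $R$-chaotic for some law $R$ on $D(\R_+,\cX)$;
\item[(c)] equation (\ref{eq:ode}) has a solution, and the trajectories $(q_i^N)$ are $Q$-chaotic.
\end{itemize}
If these hold and each $K_{\alpha,x}$ is aperiodic on the support of $\pi_{\alpha,x}$, then $d_{N,k}(T)\to0$ for all $k$ and $T$.
\end{theorem}

This contains Theorems 2.1 and 2.2 of \cite{BMP}. Their Assumptions A1--A4 imply H1, A5 is H2, and A7 is H3. Their A2, A4 and A6 make $\Psi$ Lipschitz, which gives H4. Their A0 implies (a), and their A8 is not needed.

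\subsubsection{Rates of convergence}

For rates we replace H1--H4 by the following assumptions.
\begin{itemize}
\item[H5.] The maps $L(x,\alpha,z)$ and $K_{\alpha,x}(z,\cdot)$ are Lipschitz in $\alpha$, uniformly in $(x,z)$.
\item[H6.] There are $C_0$ and $\theta\in(0,1)$ with $\|K^m_{\alpha,x}(z,\cdot)-\pi_{\alpha,x}\|\le C_0\theta^m$ for all $\alpha,x,z,m$.
\item[H7.] The maps in H5 are $C^{1,1}$ in $\alpha$, uniformly in $(x,z)$.
\end{itemize}
Under H5--H6, $\Psi$ is Lipschitz (Section \ref{sec:env}), so (\ref{eq:ode}) has a unique solution. Define
\begin{align*}
\eps_N&=\sup_{x,\alpha,z}\big(\|(L^N-L)(x,\alpha,z)\|+\|(K^N_{\alpha,x}-K_{\alpha,x})(z,\cdot)\|\big),\\
\omega(\eta)&=\inf\Big\{\eta\sqrt{|A|}+\sup_{t\le T}Q(t)(A^c):\ A\subset\cX\text{ finite and nonempty}\Big\}.
\end{align*}
We have $\omega(\eta)\to0$ as $\eta\to0$, and $\omega(\eta)\le\eta\sqrt{|\cX|}$ when $\cX$ is finite.

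\begin{theorem}\label{th:rate}
Assume H5--H6. Let the $X_i(0)$ be independent, let the $Z_i(0)$ be arbitrary, and take $Q_0=\EE\nu(0)$. For all $1\le k\le N$:
\begin{itemize}
\item[(i)] $\displaystyle\max_{n\le NT}\EE\|\nu(n)-Q(n/N)\|\le C(\eps_N+\omega(\eta_N))$ and $d_{N,k}(T)\le Ck(\eps_N+\omega(\eta_N))$;
\item[(ii)] if H7 also holds, then $d_{N,k}(T)\le C(k\eps_N+k^2\eta_N^2)$.
\end{itemize}
The constant $C$ depends only on $T$, $\Lambda$ and the constants in the assumptions used.
\end{theorem}

Exchangeability is not required, and deterministic initial configurations are allowed. The bound in (ii) depends neither on the state spaces nor on the initial condition. Section \ref{sec:sharp} shows that the orders $k\eta_N$ and $k^2\eta_N^2$ are optimal, and that no rate holds under the assumptions of \cite{BMP} alone.

\section{Proof of Theorems \ref{th:iff} and \ref{th:rate}}\label{sec:proofs}

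Fix $T$ and $k$, and let $M=[NT]$. We call the first $k$ particles \emph{tagged}, and write $H_n$ for their history up to slot $n$. The increment $\Delta\nu(n)=\nu(n+1)-\nu(n)$ satisfies $\|\Delta\nu(n)\|\le\frac2N\sum_j\ind_{B_j(n)}$. Hence
\begin{equation}\label{eq:basic}
\EE\|\Delta\nu(n)\|\le\frac{2\Lambda}N,\qquad
\sum_{n<M}\EE\big[\ind_{B_i(n)}\|\Delta\nu(n)\|\big]\le C\eta_N^2,\qquad
\sum_{n<M}\EE\|\Delta\nu(n)\|^2\le C\eta_N^2.
\end{equation}
We will also use
$$
G_m(x,\alpha,z)=\sum_{z'}K^m_{\alpha,x}(z,z')L(x,\alpha,z').
$$

\subsection{Comparison of path laws}

Suppose that (\ref{eq:ode}) has a solution. The transition kernel of $Y_i$ from time $n/N$ to time $(n+1)/N$ is $\delta_x+\ell_n(x)/N$, where $\ell_n(x)$ is a jump vector and, uniformly in $n$ and $x$,
\begin{equation}\label{eq:ell}
\ell_n(x)=N\int_{n/N}^{(n+1)/N}\bL(x,Q(t))\,dt+O(1/N).
\end{equation}

\begin{lemma}\label{le:comp}
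There are maps $v_{n,i}$ from histories up to slot $n$ to $\ell^\infty(\cX)$, with $\|v_{n,i}\|_\infty\le2$, such that
$$
d_{N,k}(T)\le d_{N,k}(0)+Ck^2\eta_N^2+\frac1N\sum_{n<M}\sum_{i\le k}\EE\big\langle v_{n,i}(H_n),\,L^N(\xi_i(n))-\ell_n(X_i(n))\big\rangle.
$$
\end{lemma}

\bp Choose a function $\Phi$ of the history up to slot $M$, with $|\Phi|\le1$, such that $\EE\Phi(H_M)$ exceeds the corresponding expectation for the $Y_i$ by $d_{N,k}(T)$. Let $u_n(H)$ be the expectation of $\Phi$ when the history $H$ is continued from slot $n$ with the kernels of the $Y_i$.

Let $H^+$ be $H$ extended by one slot without jumps. Let $H^{i,y}$ be the extension in which particle $i$ goes to $y$ and the others stay put. Set $v_{n,i}(H)(y)=u_{n+1}(H^{i,y})-u_{n+1}(H^+)$. If $H'$ extends $H$ by $(y_1,\dots,y_k)$ and $s$ particles jump in this extension, then
\begin{equation}\label{eq:exp}
\Big|u_{n+1}(H')-u_{n+1}(H^+)-\sum_{i\le k}v_{n,i}(H)(y_i)\Big|\le6\binom s2.
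\end{equation}
Indeed the left side vanishes for $s\le1$, and it is always at most $2+2s$.

Average (\ref{eq:exp}) once under the true transition and once under that of the $Y_i$, and subtract. This expresses $\EE u_{n+1}(H_{n+1})-\EE u_n(H_n)$ as the $n$-th term of the lemma, plus an error. Summed over $n$, the expectations of $\binom s2$ are at most $k^2r_N(T)$ and $Ck^2/N$ respectively. Finally, the two expectations of $u_0$ differ by at most $d_{N,k}(0)$. \ep

For $j<n$, we write $v_{n,i}(H_j)$ for the value of $v_{n,i}$ at $H_j$ prolonged without jumps up to slot $n$. It is $\cF_j$-measurable. As $j$ increases, it changes only when a tagged particle jumps.

\subsection{Proof of Theorem \ref{th:iff}}

\subsubsection{Step 1: Tightness}

After any stopping time, $q_1^N$ jumps within a time $\delta\le1$ with conditional probability at most $\Lambda\delta$. It makes at most $\Lambda T$ jumps on average in $[0,T]$. So, outside an event of probability at most $(1+\Lambda T)\Lambda\delta$, every holding period that starts in $[0,T]$ lasts more than $\delta$. For finite $A\subset\cX$ it follows that
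$$
\PP(\exists t\le T:q_1^N(t)\notin A)\le(1+\Lambda T)\Lambda\delta+\frac1\delta\,\EE\int_0^{T+1}\ind\{q_1^N(t)\notin A\}\,dt.
$$
With H3, these two bounds show that $q_1^N$ is tight in $D(\R_+,\cX)$. Hence $\mu^N=\frac1N\sum_i\delta_{q_i^N}$ is tight as well. A jump in $(s,t]$ has probability at most $\Lambda(t-s+1/N)$, so limits of $q_1^N$ have no fixed jump times. By H3, the occupation measures
$$
\Gamma_i^N(dt,x,z)=\ind\{q_i^N(t)=x,\ Z_i([Nt])=z\}\,dt
$$
are tight for weak convergence on bounded time intervals.

\subsubsection{Step 2: Averaging}

Pass to a subsequence along which $(\mu^N,q_1^N,q_2^N,\Gamma_1^N,\Gamma_2^N)$ converges in law to $(\mu,q_1,q_2,\Gamma_1,\Gamma_2)$. By Skorohod's representation we may assume almost sure convergence. The time marginals $\mu^N(t)$ then converge to $\mu(t)$ for all but countably many $t$.

The densities of $\Gamma_i^N(\cdot,x,z)$ are bounded by $1$, so they converge weak-$*$ in $L^\infty$. Suppose that $\psi_N(u,x,z)$ is uniformly bounded and converges to $\psi(u,x,z)$ for all $(x,z)$ and almost all $u$. Truncating to a finite set of pairs $(x,z)$, we get
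\begin{equation}\label{eq:pass}
\int_{[0,t]}\psi_N\,d\Gamma_i^N\longrightarrow\int_{[0,t]}\psi\,d\Gamma_i.
\end{equation}

Let $h$ be bounded on $\cX\times\cZ$. The sum of $h(X_i(n),Z_i(n+1))-h(X_i(n),Z_i(n))$ over $n<Nt$ telescopes between jumps of $X_i$, so it is $O(1)$ in $L^1$. By (\ref{eq:Z}), it differs from the sum of $(K^N_{\nu(n),X_i(n)}h-h)(X_i(n),Z_i(n))$ by a martingale of variance $O(N)$. Dividing by $N$ and using H1 and (\ref{eq:pass}), we find
$$
\int_{[0,t]}(K_{\mu(u),x}h-h)(x,z)\,\Gamma_i(du,x,z)=0.
$$
Take for $h$ the indicators of points, and $t$ rational. By H2, almost surely
\begin{equation}\label{eq:Gamma}
\Gamma_i(dt,x,z)=\ind\{q_i(t)=x\}\,\pi_{\mu(t),x}(z)\,dt.
\end{equation}

\subsubsection{Step 3: Equivalence of (a), (b) and (c)}

Assume (a). Take bounded functions $f,g$ and times $s_1\le\dots\le s_l\le s<t$, and define
$$
F(q,\mu)=\Big(f(q(t))-f(q(s))-\int_s^t\langle f,\bL(q(u),\mu(u))\rangle\,du\Big)g(q(s_1),\dots,q(s_l)).
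$$
By (\ref{eq:X}), $W_i(n)=f(X_i(n))-\frac1N\sum_{j<n}\langle f,L^N(\xi_i(j))\rangle$ is a martingale. By (\ref{eq:pass}) and (\ref{eq:Gamma}), $F(q_i,\mu)$ is the bounded limit of
$$
F_i^N=\big(W_i([Nt])-W_i([Ns])\big)\,g(q_i^N(s_1),\dots,q_i^N(s_l)).
$$
The conditional covariance of the increments of $W_1$ and $W_2$ at slot $n$ is bounded in absolute value by a constant times $\PP(B_1(n)\cap B_2(n)\mid\cF_n)+N^{-2}$. So (a) gives $\EE[F_1^NF_2^N]\to0$.

By exchangeability, $q_1$ and $q_2$ are independent with law $\mu$, conditionally on $\mu$. Therefore $\EE[(\int F(q,\mu)\mu(dq))^2]=0$. Take for $f,g$ the indicators of points, take rational times, and use right continuity. We find that, almost surely, $\mu$ solves the martingale problem with rates $\bL(\cdot,\mu(t))$ and initial law $Q_0$. Its marginals solve (\ref{eq:ode}), so they are deterministic by H4. A martingale problem with given bounded jump rates has a unique solution. Hence $\mu=Q$, which proves (c).

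Clearly (c) implies (b). Assume (b). Then $q_1$ and $q_2$ are independent and have no fixed jump times, so almost surely they have no common jump time. Since $\cX$ is discrete, convergence in $D(\R_+,\cX)$ implies convergence of the successive jump times. The number of common jumps of $q_1^N$ and $q_2^N$ in $[0,T+1]$ thus tends to $0$ in probability. It is bounded in $L^2$ by (\ref{eq:X}), so its mean tends to $0$. This is (a).

\subsubsection{Step 4: Convergence in total variation}

Assume (a)--(c). By Scheff\'e's lemma, $d_{N,k}(0)\to0$. Also $\mu^N(t)\to Q(t)$ in probability for every $t$. For bounded $\ell^1$-valued processes, write $a(n)\approx a'(n)$ if $\frac1N\sum_{n<NT'}\EE\|a(n)-a'(n)\|\to0$ for every $T'$.

Let $\zeta(n)=(X_1(n),Q(n/N),Z_1(n))$. By H3 we may restrict $(X_1(n),Z_1(n))$ to a finite set, and $X_1$ jumps with probability $O(1/N)$ per slot. Each $G_j$ is continuous in $\alpha$. Thus H1 and (\ref{eq:Z}) give
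$$
L^N(\xi_1(n))\approx G_0(\zeta(n)),\qquad \EE[G_j(\zeta(n+1))\mid\cF_n]\approx G_{j+1}(\zeta(n)).
$$
By iteration, $\EE[L^N(\xi_1(n+m))\mid\cF_n]\approx G_m(\zeta(n))$ for each fixed $m$.

In Lemma \ref{le:comp}, discard the first $m$ slots, replace $v_{n,i}(H_n)$ by $v_{n,i}(H_{n-m})$, and replace $\ell_n(X_i(n))$ by $\ell_n(X_i(n-m))$. The total cost is $O(k^2m/N)$. Conditioning on $\cF_{n-m}$ and using exchangeability, we get
$$
d_{N,k}(T)\le\frac{2k}N\sum_{n<M}\EE\|G_m(\zeta(n))-\ell_{n+m}(X_1(n))\|+o(1).
$$
By (\ref{eq:ell}) and Lebesgue's differentiation theorem, $\ell_{[Nt]+m}(x)\to\bL(x,Q(t))$ for almost every $t$. Now (\ref{eq:pass}) and (\ref{eq:Gamma}) yield
$$
\limsup_Nd_{N,k}(T)\le2k\int_0^T\sum_{x,z}Q(t)(x)\,\pi_{Q(t),x}(z)\,\|G_m(x,Q(t),z)-\bL(x,Q(t))\|\,dt.
$$
By H2, the support of $\pi_{Q(t),x}$ is a single positive recurrent class. If it is aperiodic, the right side tends to $0$ as $m\to\infty$ by dominated convergence. \ep

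\subsection{Proof of Theorem \ref{th:rate}}

\subsubsection{Step 1: Estimates on the environment}\label{sec:env}

Fix $x$ and omit it from the notation. Let $\Pi_\alpha$ be the kernel whose rows all equal $\pi_\alpha$, and let $R_\alpha=\sum_{m\ge0}(K_\alpha^m-\Pi_\alpha)$. Since $(I-K_\alpha)R_\alpha=I-\Pi_\alpha$,
\begin{equation}\label{eq:pi}
\pi_\beta-\pi_\alpha=\pi_\beta(K_\beta-K_\alpha)R_\alpha.
\end{equation}
By H5--H6, $\pi_\alpha$ is therefore Lipschitz, and so are $\bL$ and $\Psi$. For $m\ge1$ we have $K_\alpha^m-\Pi_\alpha=(K_\alpha-\Pi_\alpha)^m$. Telescoping this product shows that it is Lipschitz with constant $Cm\theta^m$. In particular $R_\alpha$ is Lipschitz. Under H7, (\ref{eq:pi}) gives $D\pi_\alpha=\pi_\alpha(DK_\alpha)R_\alpha$, so $\pi_\alpha$, $\bL$ and $\Psi$ are $C^{1,1}$. All these bounds are uniform in $x$.

Put $g_m(x,\alpha,z)=G_m(x,\alpha,z)-\bL(x,\alpha)$. Then $g_0=L-\bL$ and $K_{\alpha,x}g_m=g_{m+1}$. The norm of $g_m$ and its Lipschitz constant in $\alpha$ are at most $c_m=C(m+1)\theta^m$.

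\begin{lemma}\label{le:avg}
Let $V_0,\dots,V_n$ be adapted with values in $\ell^\infty(\cX)$. Suppose that $\|V_j\|_\infty\le a$ and $\EE\|V_{j+1}-V_j\|_\infty\le ab/N$, where $b\ge1$. Then, for every $i\le N$,
$$
\big|\EE\langle V_n,\,L^N(\xi_i(n))-\bL(X_i(n),\nu(n))\rangle\big|\le Ca\,(c_n+\eps_N+b/N).
$$
\end{lemma}

\bp Let $e_j=\EE\langle V_j,g_{n-j}(\xi_i(j))\rangle$. The left side is at most $|e_n|+a\eps_N$, and $|e_0|\le ac_n$. In $e_{j+1}$, replace $V_{j+1}$, $X_i(j+1)$ and $\nu(j+1)$ by their values at slot $j$. By (\ref{eq:X}) and (\ref{eq:basic}), this costs at most $Cc_{n-j-1}ab/N$. The only remaining variable that is not $\cF_j$-measurable is $Z_i(j+1)$. Integrating it by (\ref{eq:Z}) gives $e_j$, up to an error $ac_{n-j-1}\eps_N$. Sum over $j$. \ep

\subsubsection{Step 2: The empirical measure}

The function $h=\sum_mg_m$ is bounded and Lipschitz, and $h-K_{\alpha,x}h=g_0$. Writing $h_{ij}=h(X_i(j),\nu(j),Z_i(j+1))$, we have
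$$
g_0(\xi_i(j))=\big[h(\xi_i(j))-h(\xi_i(j+1))\big]+\big[h(\xi_i(j+1))-h_{ij}\big]+\big[h_{ij}-\EE(h_{ij}\mid\cF_j)\big]+O(\eps_N).
$$
The first bracket telescopes in $j$, and the second has expected norm $O(1/N)$. Moreover
$$
\EE(\Delta\nu(j)\mid\cF_j)=\frac1N\Psi(\nu(j))+\frac1{N^2}\sum_ig_0(\xi_i(j))+O(\eps_N/N).
$$
Comparing with a Riemann sum in (\ref{eq:ode}), we obtain
$$
\nu(n)-Q(n/N)=\frac1N\sum_{j<n}\big(\Psi(\nu(j))-\Psi(Q(j/N))\big)+\Xi_n+\Xi_n',
$$
where $\EE\|\Xi_n'\|\le C(\eps_N+1/N)$ and
$$
\Xi_n=\nu(0)-Q_0+\sum_{j<n}\big(\Delta\nu(j)-\EE(\Delta\nu(j)\mid\cF_j)\big)+\frac1{N^2}\sum_{j<n}\sum_i\big(h_{ij}-\EE(h_{ij}\mid\cF_j)\big).
$$
We estimate $\Xi_n$ in $\ell^2(\cX)$, where martingale increments are orthogonal. Its three terms have mean square norm at most $1/N$, $C\eta_N^2$ and $C/N$, by independence, (\ref{eq:basic}) and the boundedness of $h$ respectively.

For probability measures $\alpha,\beta$ and finite $A$, we have $\|\alpha-\beta\|\le2\sum_{x\in A}|\alpha(x)-\beta(x)|+2\beta(A^c)$. By the Cauchy--Schwarz inequality, $a_n=\EE\|\nu(n)-Q(n/N)\|$ satisfies
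$$
a_n\le\frac CN\sum_{j<n}a_j+C\eta_N\sqrt{|A|}+C\eps_N+2\sup_{t\le T}Q(t)(A^c).
$$
Gronwall's lemma gives the first bound in (i).

\subsubsection{Step 3: Lipschitz coefficients}

We use Lemma \ref{le:comp}, where now $d_{N,k}(0)=0$. By (\ref{eq:ell}) and Step 2, replacing $\ell_n(X_i(n))$ by $\bL(X_i(n),\nu(n))$ costs at most $Ck(\eps_N+\omega(\eta_N))$ in total. Then apply Lemma \ref{le:avg} with $V_j=v_{n,i}(H_j)$, $a=2$ and $b=2\Lambda k$. Since $\sum_nc_n<\infty$,
$$
d_{N,k}(T)\le Ck(\eps_N+\omega(\eta_N))+Ck^2\eta_N^2.
$$
We have $\omega(\eta_N)\ge\eta_N$. If $k\eta_N\le1$, the last term is absorbed by the first. Otherwise (i) is trivial because $d_{N,k}\le2$.

\subsubsection{Step 4: Smooth coefficients}

Assume H7, and take $\Phi$ as in Lemma \ref{le:comp}. Define
$$
P_\alpha(x,\cdot)=\delta_x+\bL(x,\alpha)/N,\qquad \phi(\alpha)=\alpha P_\alpha=\alpha+\Psi(\alpha)/N.
$$
Let $U_n(H,\alpha)$ be the expectation of $\Phi$ when the $k$ paths of $H$ are continued independently from slot $n$ with the kernels $P_\alpha,P_{\phi(\alpha)},P_{\phi^2(\alpha)},\dots$

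We have $\|D\phi\|\le1+C/N$, and $D\phi$ is $C/N$-Lipschitz. By the chain rule, the iterates $\phi^j$, $j\le M$, are uniformly $C^{1,1}$. So the derivative of $\alpha\mapsto P_{\phi^j(\alpha)}$ is bounded by $C/N$ and is $C/N$-Lipschitz. The function $U_n$ is obtained by applying to $\Phi$ at most $kM$ such Markov operators, one per particle and slot. The product rule gives
\begin{equation}\label{eq:DU}
\|DU_n(H,\alpha)\|_\infty\le Ck,\qquad \|DU_n(H,\alpha)-DU_n(H,\beta)\|_\infty\le Ck^2\|\alpha-\beta\|.
\end{equation}

Define $v_{n,i}(H,\alpha)$ from $U_{n+1}(\cdot,\alpha)$ as in Lemma \ref{le:comp}, and let $w_n(H,\alpha)=DU_{n+1}(H^+,\alpha)$. With the notation of (\ref{eq:exp}), the bounds (\ref{eq:DU}) give
\begin{align*}
U_{n+1}(H',\alpha')={}&U_{n+1}(H^+,\alpha)+\sum_{i\le k}v_{n,i}(H,\alpha)(y_i)+\langle w_n(H,\alpha),\alpha'-\alpha\rangle\\
&+O\Big(\binom s2+ks\|\alpha'-\alpha\|+k^2\|\alpha'-\alpha\|^2\Big).
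\end{align*}
We use this twice at $(H,\alpha)=(H_n,\nu(n))$. First take $(H',\alpha')=(H_{n+1},\nu(n+1))$. By (\ref{eq:basic}), the expected remainders sum to $O(k^2\eta_N^2)$. Then take $\alpha'=\phi(\alpha)$ and draw the $y_i$ independently according to $P_\alpha$. The left side then has mean $U_n(H,\alpha)$, and the remainder has mean $O(k^2/N^2)$.

Write $E_i(n)=L^N(\xi_i(n))-\bL(X_i(n),\nu(n))$. Subtracting and summing over $n$, we get
\begin{align*}
\EE\Phi(H_M)-\EE U_0(H_0,\nu(0))={}&\frac1N\sum_{n<M}\sum_{i\le k}\EE\langle v_{n,i}(H_n,\nu(n)),E_i(n)\rangle\\
&+\frac1{N^2}\sum_{n<M}\sum_{i\le N}\EE\langle w_n(H_n,\nu(n)),E_i(n)\rangle+O(k^2\eta_N^2).
\end{align*}
By (\ref{eq:basic}) and (\ref{eq:DU}), Lemma \ref{le:avg} applies to $V_j=v_{n,i}(H_j,\nu(j))$ with $a=2$ and $b=Ck$. It applies to $V_j=w_n(H_j,\nu(j))$ with $a=Ck$ and $b=Ck$. As before, $H_j$ is prolonged without jumps. The right side is therefore $O(k\eps_N+k^2\eta_N^2)$.

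To pass from $\nu(0)$ to $Q_0$ in $\EE U_0(H_0,\nu(0))$, replace $\delta_{X_i(0)}$ by $\cL(X_i(0))$ for $i=1,\dots,N$ in turn. Each of the first $k$ replacements costs $O(k/N)$. For $i>k$, the difference $\delta_{X_i(0)}-\cL(X_i(0))$ is centered and independent of $H_0$ and of the other atoms. The first order term then vanishes, and the cost is $O(k^2/N^2)$. The total cost is $O(k^2/N)$.

Finally, the error bound for Euler's scheme gives $\|\phi^n(Q_0)-Q(n/N)\|\le C/N$. By (\ref{eq:ell}), each kernel $P_{\phi^n(Q_0)}$ is within $C/N^2$ of the corresponding kernel of $Y_i$. So $\EE U_0(H_0,Q_0)$ is within $Ck/N$ of the expectation of $\Phi$ for the $Y_i$. This proves (ii). \ep

\section{Optimality of the rates and role of the assumptions}\label{sec:sharp}

In this section $T=1$. We first show that both rates of Theorem \ref{th:rate} are attained, for all $k$ and at every scale of $\eta_N$. The idea of a coefficient that vanishes along the limiting flow is used for diffusions in \cite{AL}.

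Let $\cX=\{a,b,e,\dagger\}$, with no environment and with independent initial states uniform on $\{a,b,e\}$. All jumps go to $\dagger$. Their rates from $a$, $b$ and $e$ are
$$
\tfrac12,\qquad\tfrac12,\qquad|\alpha(a)-\alpha(b)|^\beta,\qquad\text{where }\beta\in\{1,2\}.
$$
Here $\eps_N=0$ and H5--H6 hold. For $\beta=2$, H7 holds too.

\begin{prop}\label{pr:sharp}
There are constants $A,c>0$ with the following property. For all $N$ and all $\sigma\in[A/\sqrt N,1/2]$, there is an exchangeable system with the above rates such that $\eta_N\le2\sigma$ and
$$
d_{N,k}(1)\ge c\min(1,k\sigma)^\beta\qquad\text{for all }1\le k\le N.
$$
\end{prop}

\bp Each slot is independently a \emph{shock} with probability $1/N$. A particle in state $a$ jumps with probability $\sigma$ during a shock, and with probability $u=(1/2-\sigma)/(N-1)$ otherwise. Apart from this, jumps are conditionally independent. Then (\ref{eq:X}) holds, and $\eta_N^2\le\sigma^2+2/N\le4\sigma^2$.

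With probability at least $1/4$ there is no shock before slot $N$. Given this event,
$I=\frac1N\sum_{n<N}(\nu(n)(a)-\nu(n)(b))$
is an average of $N$ independent variables bounded by $1$. Its mean is
$$
\frac1{3N}\sum_{n<N}\Big((1-u)^n-\big(1-\tfrac1{2N}\big)^n\Big)\ge\frac\sigma{48},
$$
because $\frac1{2N}-u\ge\frac\sigma{2N}$. For $A$ large, Chebyshev's inequality gives $I\ge\sigma/96$ with conditional probability at least $9/10$. With probability at least $1/5$, at least $k/6$ tagged particles start in $e$.

Given the initial states and the paths of the particles started in $a$ or $b$, the particles in $e$ jump independently. By Jensen's inequality, each does so before slot $N$ with probability at least $1-\exp(-|I|^\beta)$. So some tagged particle jumps from $e$ with probability at least $c\min(1,k\sigma^\beta)$. The $Y_i$ never jump from $e$, since $Q(t)(a)=Q(t)(b)$. This settles the case $\beta=1$, and the case $\beta=2$, $k=1$.

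Now let $2\le k\le1/\sigma$. A shock occurs before slot $N$ with probability at least $1/2$. Given the time of the first shock, the particles jump from $a$ at that time independently, with a common probability in $[\sigma/6,\sigma/3]$. Two tagged particles thus jump together with probability at least $c_1k^2\sigma^2$, where $c_1>0$ is absolute. For the $Y_i$, the probability that two of them change state in the same slot is at most $k^2/N\le k^2\sigma^2/A^2$. Take $A$ large. The case $k>1/\sigma$ follows because $d_{N,k}$ is nondecreasing in $k$. \ep

In the next three examples, all particles start in a state $a$ and can only jump to $\dagger$. They jump independently given $\cF_n$.

\paragraph{The environment alone forces the rate $k^2/N$}
Let the jump rate be a common environment $Z(n)$, independent and uniform on $\{0,1\}$ at each slot. Two given particles jump in the same slot, before slot $N$, with probability asymptotic to $(1-e^{-1})/(2N)$. For the $Y_i$ this probability is asymptotic to $(1-e^{-1})/(4N)$. In both systems, two distinct pairs both do so with probability $O(N^{-2})$. The Bonferroni inequalities give $d_{N,k}(1)\ge ck^2/N-Ck^4/N^2$ for $k\ge2$ and large $N$. By monotonicity in $k$, $d_{N,k}(1)\ge c'\min(1,k^2/N)$. Hence $d_{N,k}(1)\to0$ exactly when $k=o(\sqrt N)$.

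\paragraph{Aperiodicity}
If the jump rate is $Z_i(n)=n\bmod2$, all jumps occur in odd slots. Chaos propagates, but $d_{N,1}(1)$ does not tend to $0$.

\paragraph{Tightness and mixing}
Let $Z_i(n+1)=\max(Z_i(n)-1,0)$, and let the jump rate be $\ind\{Z_i(n)=0\}$. If $Z_i(0)=N$, nothing moves before slot $N$ although the averaged rate is $1$. So H3 cannot be removed from Theorem \ref{th:iff}. If instead $Z_i(0)$ has a fixed law, all the assumptions of \cite[Theorem 2.1]{BMP} hold. Comparing the probabilities of no jump gives $d_{N,1}(1)\ge\frac12\PP(Z_1(0)\ge N)-C/N$, which can decay arbitrarily slowly.

\paragraph{Infinite state spaces}
Some dependence on tails is needed in Theorem \ref{th:rate}(i). Let the initial states be independent with a law $Q_0$ of infinite support, with $Q_0(e)>0$ and $Q_0(\dagger)=0$. Let the only jump be from $e$ to $\dagger$, at rate $\|\alpha-Q_0\|/2$. The limit process is constant. In the particle system, the rate is at least half the $Q_0$-mass of the initially unoccupied states, and this mass can decay arbitrarily slowly.

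\section{Application to random back-off protocols}

\subsection{Model analysis}

We consider $N$ users with full interference, observed at idle slots as in \cite[Section 5.4.3]{BMP} and \cite{CLJ}. The stages are the integers $0\le j\le J$, where $1\le J\le\infty$, and the rates satisfy $p_0\ge p_1\ge\dots>0$. At each slot the users attempt to transmit independently, with probability $p_j/N$ at stage $j$. A user who attempts alone goes to stage $0$. Users who collide move up one stage. If $J<\infty$, a collision at stage $J$ leads to stage $0$, as in \cite{CLJ}.

This is a particle system with no environment. Put $\rho=\sum_jp_j\alpha(j)$ and $\gamma=1-e^{-\rho}$. The collision probability of any user is $\gamma+O(1/N)$, uniformly over configurations, and
$$
L(j,\alpha)=p_j\big(\gamma\delta_{j+1}+(1-\gamma)\delta_0-\delta_j\big),\qquad\text{with }\delta_{J+1}=\delta_0.
$$
Set $L^N=L$ at arguments that never occur. Then H5--H7 hold, and both $\eps_N$ and $\eta_N^2$ are $O(1/N)$.

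Write $Q^j(t)=Q(t)(j)$ and $x_j=p_jQ^j$, so that $\rho=\sum_jx_j$. Equation (\ref{eq:ode}) becomes
\begin{equation}\label{eq:bo}
\dot Q^0=(1-\gamma)\rho+\gamma x_J-x_0,\qquad \dot Q^j=\gamma x_{j-1}-x_j\quad(j\ge1).
\end{equation}
Here and below, terms with index $J$ are absent if $J=\infty$. We also allow nonnegative solutions of total mass less than $1$. The mass is conserved.

The equilibria are given by $x_j=\rho\gamma^j/\sum_i\gamma^i$, and their mass is
$$
m(\rho)=\rho\sum_j\gamma^jp_j^{-1}\Big/\sum_j\gamma^j.
$$
The normalized geometric weights increase stochastically with $\gamma$. So $m$ is strictly increasing where it is finite, and there is at most one equilibrium of each mass. There is one of each mass if $J<\infty$. The same holds if $J=\infty$ and $p_j=p_0b^{-j}$ with $b>1$, since then
\begin{equation}\label{eq:mass}
m(\rho)=\frac{\rho e^{-\rho}}{p_0(1-b\gamma)}\quad\text{if }b\gamma<1,\qquad m(\rho)=\infty\quad\text{otherwise}.
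\end{equation}

\subsection{Global stability for convex rates}

Let $\Delta_j=p_{j-1}-p_j$. If $J<\infty$, we set $p_{J+1}=0$ and include $\Delta_{J+1}=p_J$. We call the rates \emph{convex} if $\Delta_1\ge\Delta_2\ge\cdots$. For $J=\infty$, examples are $p_0b^{-j}$ and $p_0b^{-\min(j,l)}$ with $b>1$, and $p_0(1+j)^{-a}$ with $a>0$. For $J<\infty$, the rates $p_0b^{-j}$ are convex when $b\ge2$.

\begin{theorem}\label{th:stable}
Assume that the rates are convex and that (\ref{eq:bo}) has an equilibrium $Q_\st$ of mass $m\in(0,1]$. Then every nonnegative solution of mass $m$ converges to $Q_\st$ in total variation. If $J<\infty$, the convergence is exponentially fast.
\end{theorem}

The proof in \cite{BMP} compares solutions coordinate by coordinate, and it needs $\rho e^{-\rho}$ to be increasing. We use the tail sums $\sum_{i\ge j}x_i$ instead. In these variables the term $\rho e^{-\rho}$ lies on the diagonal, where its monotonicity does not matter. We then follow the principle of Crandall and Tartar \cite{CT} that an evolution preserving order and mass is an $L^1$ contraction.

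\medskip
\bp {\it Change of variables.} Denote equilibrium values by $x_j^*$, $\rho_*$ and $\gamma_*$. Put $h=Q-Q_\st$, $y_j=p_jh^j$ and $s_j=\sum_{i\ge j}y_i$. Then $s_0=\rho-\rho_*$, and $\gamma-\gamma_*=\kappa s_0$ for some $\kappa=\kappa(t)\in[0,1]$. From (\ref{eq:bo}),
\begin{equation}\label{eq:h}
\dot h^0=(1-\gamma)s_0+\gamma y_J-y_0-\kappa s_0(\rho_*-x_J^*),\qquad
\dot h^j=\gamma y_{j-1}-y_j+\kappa s_0x^*_{j-1}.
\end{equation}
Multiply by $p_j$, take tail sums, and sum by parts using $y_i=s_i-s_{i+1}$. This gives $\dot s=A(t)s$, where
\begin{align*}
\dot s_0&=A_{00}s_0+\sum_{i\ge1}(\Delta_i-\gamma\Delta_{i+1})s_i+\gamma p_0s_J,\\
\dot s_j&=\gamma p_js_{j-1}-(p_j+\gamma\Delta_{j+1})s_j+\sum_{i>j}(\Delta_i-\gamma\Delta_{i+1})s_i+\kappa s_0\sum_{i\ge j}p_ix^*_{i-1}\qquad(j\ge1).
\end{align*}
The diagonal entries of $A$, including $A_{00}$, are uniformly bounded. By convexity, all other entries are nonnegative.

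{\it Contraction.} Let $w_0=1/p_0$ and $w_j=1/p_j-1/p_{j-1}\ge0$. For any $h\in\ell^1$ we have $\sum_jw_js_j=\sum_jh^j$ and $\sum_jw_j|s_j|\le\|h\|$. With $\gamma$ and $\kappa$ frozen, (\ref{eq:h}) maps every $h\in\ell^1$ to a vector of sum zero. Choosing $h$ so that $s$ is a coordinate vector, we get
$$
\sum_jw_jA_{ji}=0\qquad\text{for every }i.
$$
In particular $\sum_jw_j|A_{ji}|=2w_i|A_{ii}|$, so the sums below converge absolutely. For $i\ge1$ we also have $A_{0i}\ge(1-\gamma)\Delta_i\ge e^{-p_0}p_i^2w_i$.

Let $V=\sum_jw_j|s_j|$. Put $\sigma_j=1$ if $s_j\ge0$, and $\sigma_j=-1$ otherwise. With $c=2e^{-p_0}/p_0$, for almost every $t$,
\begin{equation}\label{eq:V}
\dot V=\sum_i\sum_{j\ne i}w_jA_{ji}(\sigma_js_i-|s_i|)\le-c\sum_{i:\,\sigma_i\ne\sigma_0}p_i^2w_i|s_i|.
\end{equation}
For the inequality we kept only the terms with $j=0$. Since $\sum_iw_is_i=0$, the indices with $\sigma_i\ne\sigma_0$ contribute exactly $V/2$ to $V$. If $J<\infty$, this gives $\dot V\le-cp_J^2V/2$. All $w_j$ are then positive, because $\Delta_j\ge p_J$. The theorem follows in this case.

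{\it Infinitely many stages.} Let $J=\infty$. It suffices to prove that $\rho(t)\to\rho_*$. Indeed, (\ref{eq:bo}) then gives $Q^j(t)\to Q^j_\st$ by induction on $j$, and Scheff\'e's lemma applies. By (\ref{eq:V}), $V$ decreases to a limit $V_\infty$. If $V_\infty=0$ we are done, so suppose that $V_\infty>0$.

The negative part of $s_i$ is at most $S_i^*=\sum_{l\ge i}x_l^*$, and $\sum_iw_iS_i^*=m$. Choose $l$ with $\sum_{i>l}w_iS_i^*\le V_\infty/4$. Whenever $s_0\ge0$, (\ref{eq:V}) gives $\dot V\le-cp_l^2V_\infty/4$. So the set $E=\{t:\rho(t)\ge\rho_*\}$ has finite Lebesgue measure. Since $\rho$ is Lipschitz in $t$, we get $\limsup\rho(t)\le\rho_*$.

For the lower bound, let $I(t)$ be the chain with law $Q(t)/m$ that moves up at rate $p_I\gamma(t)$ and resets to $0$ at rate $p_I(1-\gamma(t))$. Let $I'$ be the same chain with $\gamma_*$ in place of $\gamma(t)$, started at a time $t_0$ from $I'(t_0)=I(t_0)$. At times outside $E$, they can be coupled so as to preserve $I\le I'$. Indeed, every reset of $I'$ can be matched by one of $I$, because $p_I(1-\gamma)\ge p_{I'}(1-\gamma_*)$. When $I=I'$, every upward move of $I$ can be matched by one of $I'$. The order can only be broken by a jump at a time in $E$, so
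$$
\PP(I(t)>I'(t))\le2p_0\,|E\cap[t_0,\infty)|.
$$
The chain $I'$ is irreducible with invariant law $Q_\st/m$, so $m\EE p_{I'(t)}\to\rho_*$. As $\rho(t)=m\EE p_{I(t)}$ and $p$ is nonincreasing, $\liminf\rho(t)\ge\rho_*-2p_0^2|E\cap[t_0,\infty)|$. Let $t_0\to\infty$. \ep

\subsection{Stationary regime for exponential back-off}

From now on, $Q_\st$ is the equilibrium of mass $1$, with parameters $\rho_*$ and $\gamma_*$.

\begin{theorem}\label{th:uniform}
Let $p_j=p_0b^{-j}$ with any $p_0>0$. Assume either $J=\infty$ and $b>1$, or $J<\infty$ and $b\ge2$.
\begin{itemize}
\item[(i)] If the initial states are exchangeable and $\nu(0)\to Q_0$ in probability, then
$$\lim_{N\to\infty}\ \sup_{n\ge0}\ \EE\|\nu(n)-Q(n/N)\|=0.$$
\item[(ii)] For large $N$ the system is positive recurrent, and its stationary laws are $Q_\st$-chaotic. For the stationary system, $d_{N,k}(T)\to0$ for all $k$ and $T$, with $Q(t)\equiv Q_\st$.
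\end{itemize}
\end{theorem}

Positive recurrence at fixed $N$ is studied in \cite{BB,CMB}. What we need is tightness uniformly in $N$ and in time. In \cite[Lemma 5.2]{BMP} this is obtained for small $p_0$.

\begin{lemma}\label{le:tight}
Let $J=\infty$ and $p_j=p_0b^{-j}$ with $b>1$. There are $N_0$ and $\lambda\in(0,1)$ with the following property. For each $j_0$ there is $j_1$ such that, for all $N\ge N_0$ and every initial configuration with $X_1(0)\le j_0$,
$$\sup_n\PP(X_1(n)=j)\le\lambda^{j-j_1}\qquad\text{for all }j.$$
\end{lemma}

\bp We first bound the time average of $\rho$ uniformly in the initial condition. The set $\mathcal K=\{x\ge0:\sum_jx_j/p_j\le1\}$ is compact in $\ell^1$. Written in the variables $x$, equation (\ref{eq:bo}) is Lipschitz on $\mathcal K$ and leaves it invariant. By Theorem \ref{th:stable} and the monotonicity of $m$, from every point of $\mathcal K$ the function $\rho(t)$ has a limit that is at most $\rho_*$.

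Fix $\eps>0$. For each $x\in\mathcal K$ there is $t_x\ge1$ such that $\int_0^{t_x}\rho<(\rho_*+\eps)t_x$. This inequality also holds for initial points near $x$. Take a finite cover by such neighborhoods and concatenate the corresponding time intervals along a trajectory. We obtain an integer $\tau$ such that
$$
\frac1\tau\int_0^\tau\rho(t)\,dt\le\rho_*+2\eps\qquad\text{from every point of }\mathcal K.
$$

Apply Theorem \ref{th:rate}(ii) with $k=1$ to each user. For every deterministic initial configuration it gives $\|\EE\nu(n)-Q(n/N)\|\le C/N$ for $n\le N\tau$, with the same $C$. Let $\chi(n)$ be the conditional probability, given $\cF_n$, that some user attempts at slot $n$. Then $\chi(n)\le1-e^{-\langle p,\nu(n)\rangle}+C/N$. By (\ref{eq:mass}) we can choose $g$ with $\gamma_*<g<1/b$. For $\eps$ small and $N\ge N_0$, Jensen's inequality and the Markov property give, for every $n_0$,
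\begin{equation}\label{eq:chi}
\frac1{N\tau}\sum_{n=n_0}^{n_0+N\tau-1}\EE[\chi(n)\mid\cF_{n_0}]\le g.
\end{equation}

Let $a_j=\sup_n\PP(X_1(n)=j)$, and take $j\ge2$ with $j>j_0$. Cut time into blocks of $N\tau$ slots. To be at stage $j-1$ during a block, user $1$ must either start the block there or enter that stage during the block. The second event has probability at most $\tau p_{j-2}a_{j-2}$. By (\ref{eq:chi}), the expected number of entries into stage $j$ during a block is at most
$$
\tau p_{j-1}(ga_{j-1}+\tau p_{j-2}a_{j-2}).
$$
The user leaves stage $j$ with probability exactly $p_j/N$ per slot. Hence $a_j$ is at most this quantity times $1+\sum_{l\ge0}e^{-l\tau p_j}\le2+1/(\tau p_j)$. That is,
$$
a_j\le b(1+2\tau p_j)(ga_{j-1}+\tau p_{j-2}a_{j-2}).
$$
Choose $\lambda\in(bg,1)$. Then choose $j_1>j_0$ such that $b(1+2\tau p_j)(g\lambda+\tau p_{j-2})\le\lambda^2$ for all $j>j_1$. The bound $a_j\le\lambda^{j-j_1}$ is trivial for $j\le j_1$, and follows for larger $j$ by induction. \ep

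\noindent{\it Proof of Theorem \ref{th:uniform}.}
By Lemma \ref{le:tight}, or trivially if $J<\infty$, the measures $\EE\nu(n)$, for $N\ge N_0$ and $n\ge0$, are tight. Given $\eps>0$, there is therefore a compact set $\mathcal C\subset\cP(\cX)$ containing $Q_0$ such that $\PP(\nu(n)\notin\mathcal C)\le\eps$ for all these $N$ and $n$.

Let $\varphi_t$ be the flow of (\ref{eq:bo}), and view $V$ from the proof of Theorem \ref{th:stable} as a function on $\cP(\cX)$. The continuous functions $V\circ\varphi_t$ decrease to $0$. By Dini's theorem they do so uniformly on $\mathcal C$. All $w_j$ are positive, so $V(\alpha)\to0$ implies that $\alpha\to Q_\st$ coordinatewise, and hence in norm. Thus there is an integer $T$ such that $\|\varphi_t(\alpha)-Q_\st\|\le\eps$ for all $\alpha\in\mathcal C$ and $t\ge T$.

On $[0,T]$, the modulus $\omega$ tends to $0$ uniformly over initial points in $\mathcal C$. For $n\le NT$, apply Theorem \ref{th:rate}(i) conditionally on $\cF_0$ and use the continuity of the flow. For $n\ge NT$, apply it conditionally on $\cF_{n-NT}$. This gives, uniformly in $n\ge NT$,
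$$
\EE\|\nu(n)-Q_\st\|\le3\eps+o(1),\qquad\|Q(n/N)-Q_\st\|\le\eps.
$$
This proves (i).

For $N>\max(p_0,1)$ the chain is irreducible. Successive successes lead to the zero configuration. From there, any configuration is reached by letting all users collide repeatedly and inserting a success of each user at the right time. Started from zero, the chain has tight laws by Lemma \ref{le:tight}, so it is positive recurrent. It is aperiodic because a slot may have no attempt. Letting $n\to\infty$ in (i) for this initial condition, we see that the stationary empirical measure converges to $Q_\st$ in probability. The last assertion follows from Theorem \ref{th:iff}. \ep

\subsection{Decreasing rates do not imply global stability}

\begin{theorem}\label{th:unstable}
For every large enough finite $J$, there are rates $p_0>p_1>\dots>p_J>0$ for which the unique equilibrium of (\ref{eq:bo}) in $\cP(\cX)$ is linearly unstable. For Lebesgue almost every initial law, $Q(t)$ then has no limit.
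\end{theorem}

\bp In the variables $x$, equation (\ref{eq:bo}) reads $\dot x=\mathrm{diag}(p)f(x)$, where $f$ does not depend on $p$. Let $x^*$ be the zero of $f$ with $\rho=\ln J$. Then $\gamma=1-1/J$, $x_j^*=x_0^*\gamma^j$ and $x_0^*=\rho/(J(1-\gamma^{J+1}))$. Let $B$ be the Jacobian $Df(x^*)$ with its last row and column deleted. We show that $B$ has an eigenvalue with positive real part when $J$ is large.

For a vector $y$ with $\sum_{j<J}y_j=1$, the equation $By=(s/J)y$ reads
$$
(1+s/J)y_0=(1-\rho+x_J^*)/J,\qquad(1+s/J)y_j=\gamma y_{j-1}+x^*_{j-1}/J\quad(1\le j<J).
$$
For $\mathrm{Re}\,s>0$, this recursion has the solution
$$
y_j(s)=\gamma^j\big(u+(y_0-u)(1+s/J)^{-j}\big),\qquad u=\frac{x_0^*}{\gamma s}.
$$
So $s/J$ is an eigenvalue whenever $s$ is a zero of the analytic function $F_J(s)=\rho^{-1}\big(\sum_{j<J}y_j(s)-1\big)$.

Let $a=1/(1-e^{-1})$. As $J\to\infty$, we have $Jy_0/\rho\to-1$ and $Ju/\rho\to a/s$. Hence, locally uniformly on $\{\mathrm{Re}\,s>0\}$,
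$$
F_J(s)\longrightarrow\int_0^1e^{-t}\Big(\frac as-\Big(1+\frac as\Big)e^{-st}\Big)dt=\frac{(s+a)e^{-s}-a}{e\,s(1+s)}.
$$
The limit vanishes when $e^s=1+s/a$. This equation has infinitely many complex roots. Otherwise Hadamard's theorem would give $e^s-1-s/a=P(s)e^{cs}$ for a polynomial $P$, which is impossible. Roots with $\mathrm{Re}\,s\le0$ satisfy $|1+s/a|\le1$, so there are finitely many of them. Thus some root has positive real part. By Hurwitz's theorem, $F_J$ has a zero with positive real part for all large $J$.

The matrix $\mathrm{diag}(1,\dots,1,0)Df(x^*)$ is block triangular with diagonal blocks $B$ and $0$. By continuity, $\mathrm{diag}(\tilde p)Df(x^*)$ has an eigenvalue with positive real part for any positive, strictly decreasing $\tilde p$ close enough to $(1,\dots,1,0)$. Set $p=(\sum_jx_j^*/\tilde p_j)\,\tilde p$. Then $Q_\st^j=x_j^*/p_j$ is an equilibrium of mass $1$, and it is unstable. The unstable eigenvector is tangent to the simplex, because mass is conserved.

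By the center-stable manifold theorem \cite[Theorem III.7]{shub}, the points whose forward orbits stay close enough to $Q_\st$ lie in a $C^1$ submanifold of positive codimension. The basin of $Q_\st$ is contained in the union of the preimages of this submanifold under the local diffeomorphisms $\varphi_n$, $n\ge0$. It is therefore a null set. Finally, a convergent solution can only converge to $Q_\st$. \ep

\subsection{A remark on partial interference}

Global stability under partial interference was left open in \cite{BMP}. It cannot hold for all $p_0$. Consider their three-class network with binary exponential back-off, in which classes $1$ and $3$ interfere with class $2$ but not with each other. Let $\mu_1,\mu_2,\mu_3>0$ be the class proportions.

By \cite[Sections 5.3 and 5.4.2]{BMP}, the attempt rates at an equilibrium satisfy $\rho_c=p_0\mu_c(2-1/\sigma_c)>0$. Here $\sigma_c$ is the success probability of class $c$, denoted $G_c/I_c$ there, and
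$$
\sigma_2=e^{-\rho_1-\rho_2-\rho_3},\qquad\sigma_1\ge e^{-\rho_1-\rho_2},\qquad\sigma_3\ge e^{-\rho_2-\rho_3}.
$$
Since $\sigma_2>1/2$, we have $\rho_3<\ln2$ and $1/\sigma_1<2e^{-\rho_3}$. Hence $\rho_1>2p_0\mu_1(1-e^{-\rho_3})\ge p_0\mu_1\rho_3/\ln2$. Similarly $\rho_3>p_0\mu_3\rho_1/\ln2$. So no equilibrium exists when $p_0\sqrt{\mu_1\mu_3}\ge\ln2$.

We do not determine the exact stability region under partial interference, and we do not obtain a rate in Theorem \ref{th:uniform}.

\end{document}
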